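\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Tcon}{T_{\mathrm{con}}}
\newcommand{\slow}{\mathtt{slow}}
\newcommand{\fast}{\mathtt{fast}}
\newcommand{\ext}{\mathtt{ex}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Connectivity Threshold\\ for Bounded Size Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{bounded size rule} builds a graph on $n$ vertices by repeatedly picking one of several random edges, knowing only the component sizes of the endpoints up to a fixed cutoff. For every non-degenerate rule, Einarsson, Lengler, Mousset, Panagiotou and Steger found the limit law and the mean of the time at which the graph becomes connected, and the limit law of the size of the last component to be absorbed. We give a short and self-contained proof of their theorem in full. We index the process by the number of components, which turns the connectivity time into a sum of geometric waiting times. A single drift inequality shows that this sum is close in $L^1$ to a shifted coupon collector's time, and all parts of the theorem follow from that inequality.
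\end{abstract}

\section{Introduction and Results}

A little freedom of choice can change a random system considerably. The standard illustration is the allocation of $n$ balls to $n$ bins: letting each ball take the emptier of two random bins lowers the maximum load from order $\log n/\log\log n$ to order $\log\log n$, see~\cite{ABKU}. For graphs, the corresponding model is the \emph{Achlioptas process}. It starts from $n$ isolated vertices, and in every round a player is offered $\ell/2$ random pairs of vertices and has to turn one of them into an edge.

For $\ell=2$ there is nothing to decide, and we obtain the Erd\H{o}s-R\'enyi process. For larger $\ell$ the best understood strategies are the \emph{bounded size rules}, which see only the component sizes of the offered vertices and do not distinguish sizes above some constant. Most of the literature on them concerns the birth of the giant component, see for example~\cite{BF,SW,RW,KR}.

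Our subject is the much later moment at which the graph becomes connected. In the Erd\H{o}s-R\'enyi process this has happened by round $(n\log n+cn)/2$ with probability tending to $\exp\{-e^{-c}\}$, see~\cite{ER}. The question for Achlioptas processes was taken up by Kang and Panagiotou~\cite{KP}. Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{ELMPS} then settled it for all non-degenerate bounded size rules. They proved a Gumbel limit law, determined the expectation up to $o(n)$, and computed for each component size the probability that it is the last to die out.

The proof in~\cite{ELMPS}, which is the only one we know of, follows the process round by round. It uses differential equations for linearly many rounds, and extends the concentration through about $\log n$ further blocks of rounds by an induction based on negative association. It then shows that a giant component swallows all other large components, and obtains the limit law from joint factorial moments. The expectation needs a separate proof of uniform integrability, and the last component needs a discretization of the critical window.

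Here we dispense with everything after the differential equations by changing the clock. Say that a graph is at \emph{level} $m$ if it has $m+1$ components. The process visits every level, and stays there for a geometrically distributed time. Suppose that $m$ of the components were each absorbed by the remaining one with probability $a/n$ per round. Then we would be looking at the coupon collector's problem, and the last component to be absorbed would be uniformly random. For a suitable $a$, this is nearly the behavior of the so-called \emph{slow} components, and all other components speed the process up. Our main observation is that the ratio
\[
\frac{\text{number of components}}{1+\text{number of slow components}}
\]
pays for this. Up to a small error, its expected decrease at each level bounds the time saved there. As the ratio never drops below $1$, little time can be saved in total. The resulting approximation holds in $L^1$, so it gives the limit law and the expectation at once.

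Several ingredients are borrowed. The definitions, the differential equations and the idea of separating rounds with one small component from rounds with several come from~\cite{ELMPS}, which builds on~\cite{SW}. Summing geometric waiting times is the classical approach to the coupon collector~\cite{BB}, and such sums were used for related graph processes in~\cite{PSST}. The test function $1/(1+X)$ is familiar from negative moments of binomial variables~\cite{CS}. We also mention that Barbour, Hamza, Kaspi and Klebaner~\cite{BHKK} derive Gumbel laws for extinction times of population processes with finitely many types, using a branching approximation under an irreducibility assumption. No result of these papers is assumed below.

\paragraph{Outline} The rest of this section contains the definitions, the theorem and two textbook facts. Section~\ref{sec:early} introduces the differential equations, which supply the constants in the theorem. In Section~\ref{sec:late} we prove the drift inequality and deduce the theorem. Section~\ref{sec:examples} evaluates the constants for two rules.

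\subsection{\texorpdfstring{$(K,\ell)$}{(K,l)}--rules}

We keep the notation of~\cite{ELMPS}. Fix positive integers $K$ and $\ell$, where $\ell$ is even, and write $[K]=\{1,\dots,K\}$ and $S_K=[K]\cup\{\omega\}$. A component with $k\le K$ vertices is called \emph{small}, or a \emph{$k$-component}, and its vertices have \emph{type} $k$. Any other component is an \emph{$\omega$-component}, and its vertices have type $\omega$.

A \emph{$(K,\ell)$-rule} is a function $\R\colon S_K^\ell\to[\ell/2]$. The \emph{$\R$-process} $(G_N)_{N\ge0}$ starts with the empty graph on $[n]$. In round $N$ we draw independent uniform vertices $v_1,\dots,v_\ell$, apply $\R$ to the vector of their types in $G_{N-1}$ to get an index $i$, and add the edge $\{v_{2i-1},v_{2i}\}$. Loops and repeated edges have no effect. Let $Y_k(N)$ be the number of vertices of type $k$ in $G_N$, and let $\Tcon$ be the first $N$ for which $G_N$ is connected.

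For $k\in[K]$, call a position $j\in[\ell]$ \emph{$k$-good} if $\R$ selects the pair containing position $j$ when the type there is $k$ and all other types are $\omega$. The \emph{extinction rates} are
\[
\ext_k:=k\cdot|\{j\in[\ell] : j\text{ is $k$-good}\}|
\qquad\text{and}\qquad
a=\ext(\R):=\min_{k\in[K]}\ext_k .
\]
The rule is \emph{non-degenerate} if $a>0$. Put $\slow:=\{k\in[K]:\ext_k=a\}$ and $\fast:=[K]\setminus\slow$, and call a component \emph{slow} if its size belongs to $\slow$.

The following is Theorem~1 of~\cite{ELMPS}; all numbers that we quote refer to the arXiv version of that paper.

\begin{theorem}\label{thm:main}
Let $\R$ be a non-degenerate $(K,\ell)$-rule with $a=\ext(\R)<2K+2$, and let $z$ be the solution of the system~\eqref{eq:ode} below. For $k\in\slow$ the limit $d_k:=\lim_{t\to\infty}e^{at}z_k(t)/k$ exists in $(0,\infty)$. With $d:=\sum_{k\in\slow}d_k$, the following statements hold as $n\to\infty$.
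\begin{enumerate}
\item[(a)] Fix $c\in\RR$. With probability $1-O(n^{-1/(4a+4)})$, every $G_N$ with $N\ge(n\log n+cn)/a$ has exactly one $\omega$-component and satisfies $Y_k(N)=0$ for all $k\in\fast$.
\item[(b)] For every $c\in\RR$,
\[
\Pr\left[\Tcon\le\frac{n\log n+cn}{a}\right]\to e^{-de^{-c}}=\prod_{k\in\slow}e^{-d_ke^{-c}}.
\]
\item[(c)] With $\gamma$ denoting the Euler-Mascheroni constant,
\[
\EE[\Tcon]=\frac{n\log n+\gamma n+n\log d}{a}+o(n).
\]
\item[(d)] Let $T_k:=\min\{T: Y_k(N)=0\text{ for all }N\ge T\}$. Then $\Pr[T_k=\Tcon]$ tends to $d_k/d$ if $k\in\slow$, and to $0$ if $k\in\fast$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The strongest form of (a) in~\cite{ELMPS} has failure probability $o(1/\log n)$. The polynomial bound costs us no extra work.
\item As observed in~\cite{ELMPS}, the condition $a<2K+2$ can always be met by increasing $K$. Indeed, a $(K,\ell)$-rule is also a $(K+1,\ell)$-rule that treats the type $K+1$ like $\omega$, and then $\ext_{K+1}=2K+2<2(K+1)+2$.
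\end{enumerate}
\end{remark}

\subsection{Further Terminology and Prerequisites}

From now on $\R$ is a fixed rule as in Theorem~\ref{thm:main}, and $n$ is sufficiently large. Constants in $O(\cdot)$ depend only on $\R$, and so does the constant $C$, whose value may differ from one statement to the next.

We need two standard facts. The first is the Azuma-Hoeffding inequality, see e.g.~\cite{JLR}: if $(Z_N)$ is a martingale with $Z_0=0$ and $|Z_N-Z_{N-1}|\le b$, then $\Pr[|Z_N|\ge x]\le2\exp\{-x^2/(2Nb^2)\}$ for $x>0$.

The second is R\'enyi's representation~\cite{Renyi}. Let $\xi_1,\xi_2,\dots$ be independent exponential variables with mean $1$. Then $\sum_{m=1}^M\xi_m/m$ has the same law as $\max\{\xi_1,\dots,\xi_M\}$, because the gaps between the order statistics are independent exponentials with rates $M,M-1,\dots,1$. So $\Gamma_M:=\sum_{m=1}^M\xi_m/m-\log M$ satisfies, for fixed $c\in\RR$ and $M\to\infty$,
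\begin{equation}\label{eq:gumbel}
\Pr[\Gamma_M\le c]=\Big(1-\frac{e^{-c}}M\Big)^M\to e^{-e^{-c}}
\qquad\text{and}\qquad
\EE[\Gamma_M]\to\gamma .
\end{equation}

\section{Early Stages of the \texorpdfstring{$\R$}{R}--process}\label{sec:early}

Let $s\in S_K^\ell$, and let $\mu,\nu$ be the two entries of $s$ in the pair that $\R$ selects. Joining two distinct components of these types changes $Y_k$, for $k\in[K]$, by
\[
\Delta_k(s):=k\big(\one[\mu+\nu=k]-\one[\mu=k]-\one[\nu=k]\big),
\]
where a sum involving $\omega$ equals $\omega$. For a point $z$ of the simplex $\Sigma:=\{z\in[0,1]^K: z_1+\dots+z_K\le1\}$, write $y:=z_1+\dots+z_K$ and $z_\omega:=1-y$. The system of~\cite{ELMPS} is
\begin{equation}\label{eq:ode}
z_k'=f_k(z):=\sum_{s\in S_K^\ell}\Delta_k(s)\prod_{j=1}^\ell z_{s_j}\quad(k\in[K]),
\qquad z(0)=(1,0,\dots,0).
\end{equation}
Thus $f_k(z)$ is the mean of $\Delta_k(s)$ when the entries of $s$ are independent with law $(z_1,\dots,z_K,z_\omega)$.

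We record three estimates that hold on $\Sigma$. We always have $\Delta_k(s)\ge-k|\{j:s_j=k\}|$, and for $k\ge 2$ the vector $s=(1,k-1,\dots,1,k-1)$ has $\Delta_k(s)=k$. Hence
\begin{equation}\label{eq:f1}
f_1\ge-\ell z_1
\qquad\text{and}\qquad
f_k\ge-k\ell z_k+(z_1z_{k-1})^{\ell/2}\quad(2\le k\le K).
\end{equation}
The vectors with at most one entry in $[K]$ contribute exactly $-\ext_kz_k(1-y)^{\ell-1}$ to $f_k$. Moreover, $\sum_k\Delta_k(s)\le0$ for every $s$, and this sum equals $-K-1$ for $s=(1,K,\dots,1,K)$. Hence
\begin{equation}\label{eq:f2}
f_1+\dots+f_K\le-ay(1-y)^{\ell-1}-(z_1z_K)^{\ell/2}.
\end{equation}
Finally, the vectors with at least two entries in $[K]$ have total probability $O(y^2)$. Those among them with $\Delta_k(s)<0$ contain the entry $k$, and so have total probability $O(yz_k)$. Hence
\begin{equation}\label{eq:f3}
-Cyz_k\le f_k+az_k\le Cy^2\qquad(k\in\slow).
\end{equation}
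By~\eqref{eq:f1} and~\eqref{eq:f2}, the polynomial vector field $f$ nowhere points out of $\Sigma$. So~\eqref{eq:ode} has a unique solution on $[0,\infty)$, and this solution stays in $\Sigma$.

The next lemma provides the constants $d_k$. Its statement appears in Lemmas~8 and~9 of~\cite{ELMPS}, and the induction for positivity is essentially the one given there.

\begin{lemma}\label{lem:limits}
We have $z_1(t)\ge e^{-\ell t}$ and $z_k(t)>0$ for all $k\in[K]$ and $t>0$. For $k\in\slow$, the function $e^{at}z_k(t)$ has a finite positive limit as $t\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:f1} we have $(e^{\ell t}z_1)'\ge0$ and $(e^{k\ell t}z_k)'\ge(z_1z_{k-1})^{\ell/2}$ for $k\ge2$, so the first sentence follows by induction on $k$. Now~\eqref{eq:f2} shows that $y$ is strictly decreasing, and that $y'\le-a(1-y(1))^{\ell-1}y$ for $t\ge1$. As $y(1)<1$, the integral $I:=\int_0^\infty y\,dt$ is finite. Also by~\eqref{eq:f2} we have $(\log y)'\le-a+a\ell y$, and so $y(t)\le e^{a\ell I}e^{-at}$.

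Let $k\in\slow$. By~\eqref{eq:f3} we have $|(e^{at}z_k)'|\le Ce^{at}y^2=O(e^{-at})$, so $e^{at}z_k$ has a finite limit. The lower bound in~\eqref{eq:f3} says that $(\log(e^{at}z_k))'\ge-Cy$, so the limit is at least $e^{a-CI}z_k(1)>0$.
\end{proof}

That the process follows the solution is the usual law of large numbers~\cite{Kurtz,Wormald}. We need it slightly beyond linear time, so we include the standard argument via Gronwall's inequality, cf.~\cite{Warnke}.

\begin{lemma}\label{lem:lln}
With probability $1-O(1/n)$ we have $|Y_k(N)-nz_k(N/n)|\le n^{2/3}$ for all $k\in[K]$ and all $0\le N\le n\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Write $Y=(Y_1,\dots,Y_K)$. A round with type vector $s$ changes $Y_k$ by $\Delta_k(s)$, unless the selected pair lies within one small component, which has probability $O(1/n)$. Therefore
\[
Y_k(N)=Y_k(0)+\sum_{j<N}f_k(Y(j)/n)+Z_{k,N}+O(N/n),
\]
where $(Z_{k,N})_N$ is a martingale that starts at $0$ and has increments bounded by $4K$. Since $z''$ is bounded, we also have
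\[
nz_k(N/n)=Y_k(0)+\sum_{j<N}f_k(z(j/n))+O(N/n).
\]
By the Azuma-Hoeffding inequality and a union bound, with probability $1-O(1/n)$ we have $|Z_{k,N}|\le n^{3/5}$ for all $k$ and $N$ in question. In that case $r_N:=\|Y(N)-nz(N/n)\|_\infty$ satisfies $r_N\le2n^{3/5}+\frac Ln\sum_{j<N}r_j$, where $L$ is a Lipschitz constant of $f$ on $\Sigma$. By induction,
\[
r_N\le2n^{3/5}(1+L/n)^N\le2n^{3/5}e^{L\sqrt{\log n}}\le n^{2/3}.\qedhere
\]
\end{proof}

\section{Late Stages of the \texorpdfstring{$\R$}{R}--process and Proof of Theorem~\ref{thm:main}}\label{sec:late}

A round is a \emph{merge} if the added edge joins two distinct components. For $0\le m<n$, let $\tau_m$ be the first $N$ such that $G_N$ is at level $m$, that is, has $m+1$ components. Thus $\tau_{n-1}=0$ and $\tau_0=\Tcon$. Let $\Pi_m$ be the partition of $[n]$ into components at level $m$, and for $m\ge1$ let $p_m=p(\Pi_m)$ be the probability that a round starting from this partition is a merge. Every vertex has at least $m$ vertices outside its component, and a merge is unavoidable if each offered pair meets two components. So
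\begin{equation}\label{eq:crude}
(m/n)^{\ell/2}\le p_m<1 .
\end{equation}

The component partitions of $G_0,G_1,\dots$ form a Markov chain, and $\Pi=(\Pi_{n-1},\dots,\Pi_0)$ is its jump chain. As for any Markov chain, $\Pi_{m-1}$ arises from $\Pi_m$ by one round conditioned to be a merge. Moreover, given all of $\Pi$, the waiting times $W_m:=\tau_{m-1}-\tau_m$ are independent and geometric with success probabilities $p_m$.

Let $X_{k,m}$ be the number of $k$-components at level $m$, and put
\[
X_m:=\sum_{k\in\slow}X_{k,m}\qquad\text{and}\qquad F_m:=m-X_m .
\]
We also fix
\[
\delta:=\frac1{a+1},\qquad A:=4\ell(K+1),\qquad m_0:=\lfloor n/A\rfloor .
\]
For $m\le m_0$ we have $K(m+1)<n$, so there is an $\omega$-component. Hence $0\le F_m\le m$, and $F_m=0$ means that there is exactly one $\omega$-component and that all other components are slow. For $1\le m\le m_0$ define
\[
h_m:=\frac a{np_m}\qquad\text{and}\qquad u_m:=\frac1m+\frac An-h_m .
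\]
In units of $n/a$ rounds, $h_m$ is the mean waiting time at level $m$. The coupon collector's value is $1/m$, so $u_m$ is the time saved at this level, up to the small term $A/n$. We begin by examining a single merge.

\begin{lemma}\label{lem:step}
Let $1\le m\le m_0$. The following holds for every value of $\Pi_m$.
\begin{enumerate}
\item[(a)] $u_m\ge\delta F_m/m^2\ge0$.
\item[(b)] The next merge joins a given slow component to an $\omega$-component with probability $h_m+O(1/n)$. It joins a given small component to another small component with probability $O(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (a).} Let $B\ge1$ be the number of $\omega$-components. Mark $K+1$ vertices in each of them, and let $U$ be the set of unmarked vertices of type $\omega$. Then $|U|\ge n-(K+1)(m+1)$, and since $Am\le n$,
\[
(|U|/n)^{\ell-1}\ge1-\frac{Am}{2n}\ge\Big(1+\frac{Am}n\Big)^{-1}.
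\]
We count merges in which exactly one of the $\ell$ offered vertices, say $v$, lies outside $U$. If $v$ has type $k\in[K]$ and is in a $k$-good position, then the round is a merge. This gives $\ext_kX_{k,m}|U|^{\ell-1}$ tuples. If $v$ is marked, then the rule selects the pair with index $\R(\omega,\dots,\omega)$. There are two positions for $v$ in this pair and, once the other vertices are chosen, $(K+1)(B-1)$ marked vertices outside the component of its partner. This gives another $(2K+2)(B-1)|U|^{\ell-1}$ tuples.

Now $\sum_kX_{k,m}+(B-1)=m$. The rate $\ext_k$ equals $a$ for $k\in\slow$, while $2K+2$ and the rates $\ext_k$ with $k\in\fast$ are at least $a+1$. Therefore
\[
np_m\ge\Big(\sum_{k\in[K]}\ext_kX_{k,m}+(2K+2)(B-1)\Big)\Big(\frac{|U|}n\Big)^{\ell-1}
\ge\frac{am+F_m}{1+Am/n}.
\]
It follows that $h_m\le a/(am+F_m)+A/n$, and so
\[
u_m\ge\frac1m-\frac a{am+F_m}=\frac{F_m}{m(am+F_m)}\ge\frac{\delta F_m}{m^2}.
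\]

\noindent\emph{Proof of (b).} Consider one unconditioned round. At most $Km$ vertices lie in small components. So the probability that one offered vertex is in the given component and another is in a small component is $O(m/n^2)$. Outside this event, the given component takes part in a merge exactly if it appears in a good position and all other types are $\omega$. It is then joined to an $\omega$-component, and for a slow component this has probability $\frac an(1-O(m/n))$. To condition on a merge we divide by $p_m$. By (a) we have $h_m\le2/m$, so $1/p_m=O(n/m)$, and both claims follow.
\end{proof}

Part (a) already bounds the time needed to reach any given level.

\begin{lemma}\label{lem:time}
Uniformly for $1\le M<n$,
\[
\Pr\Big[\tau_M>\frac na\log\frac nM+Cn\Big]=O(1/M)
\qquad\text{and}\qquad
\EE[\tau_M^2]=O\Big(n^2\log^2\frac{en}M\Big).
\]
\end{lemma}

\begin{proof}
We have $1/p_m\le n/(am)+O(1)$, by Lemma~\ref{lem:step}(a) if $m\le m_0$ and by~\eqref{eq:crude} otherwise. So, given $\Pi$, the sum $\tau_M=\sum_{M<m<n}W_m$ has mean at most $\frac na\log\frac nM+O(n)$ and variance at most $\sum_{M<m<n}p_m^{-2}=O(n^2/M)$. This gives the second claim, and the first follows from Chebyshev's inequality.
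\end{proof}

We come to the main step, which shows that the last $o(n)$ levels save almost no time.

\begin{lemma}\label{lem:key}
Uniformly for $1\le M\le m_0$,
\[
\sum_{m=1}^M\EE[u_m]=O\big((M/n)^\delta\big)
\qquad\text{and}\qquad
\EE[F_M/M]=O\big((M/n)^\delta\big).
\]
\end{lemma}

\begin{proof}
For $0\le m\le m_0$ let
\[
V_m:=\frac{m+1}{X_m+1}=1+\frac{F_m}{X_m+1}\ \ge1 .
\]
Let $m\ge1$, condition on $\Pi_m$, and write $X=X_m$. By Lemma~\ref{lem:step}(b), the next merge joins a slow component to an $\omega$-component with probability $X(h_m+O(1/n))$. This increases $1/(X+1)$ by $1/(X(X+1))$. The only other way for $X$ to decrease is that a slow component is joined to a small one. This has probability $O(X/n)$ and lowers $X$ by at most $2$, so it increases $1/(X+1)$ by at most $6/(X+1)^2$. Hence
\[
\EE\Big[\frac1{X_{m-1}+1}\Bigm|\Pi_m\Big]\le\frac{1+h_m+O(1/n)}{X_m+1},
\]
which is trivially true for $X_m=0$ as well. We multiply by $m$ and use $m(1+h_m)=m+1-mu_m+Am/n$ to obtain the drift inequality
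\begin{equation}\label{eq:drift}
\EE[V_{m-1}\mid\Pi_m]\le\Big(1+\frac Cn\Big)V_m-\frac{mu_m}{X_m+1}.
\end{equation}

Next we check that $\EE[V_{m_0}]=O(1)$. We always have $\tau_{m_0}\ge n-1-m_0\ge n/2$. By Lemma~\ref{lem:time} there is a constant $t_0$ such that $\tau_{m_0}\le t_0n$ with probability $1-O(1/n)$. On $[1/2,t_0]$ each $z_k$ is bounded away from zero by Lemma~\ref{lem:limits}. So Lemma~\ref{lem:lln} shows that $X_{m_0}=\Omega(n)$, and hence $V_{m_0}=O(1)$, with probability $1-O(1/n)$. This suffices, because $V_{m_0}\le n$ always.

Since $u_m\ge0$, iterating~\eqref{eq:drift} gives $\EE[V_m]\le e^C\EE[V_{m_0}]=O(1)$ for all $m\le m_0$. Thus the numbers $g_m:=\EE[V_m]-1\ge0$ are bounded and satisfy
\begin{equation}\label{eq:rec}
g_{m-1}\le g_m-\EE\Big[\frac{mu_m}{X_m+1}\Big]+O(1/n).
\end{equation}
We use this twice. First, Lemma~\ref{lem:step}(a) gives $mu_m/(X_m+1)\ge\delta(V_m-1)/m$, so
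\[
g_{m-1}\le\Big(1-\frac\delta m\Big)g_m+O(1/n)\le\Big(\frac m{m+1}\Big)^\delta g_m+O(1/n).
\]
Dividing by $m^\delta$ and summing over $M<m\le m_0$ yields
\[
\frac{g_M}{(M+1)^\delta}\le\frac{g_{m_0}}{(m_0+1)^\delta}+O\Big(\frac1n\sum_{m=1}^{m_0}m^{-\delta}\Big)=O(n^{-\delta}).
\]
So $g_M=O((M/n)^\delta)$, and the second claim follows from $F_M\le(M+1)(V_M-1)$. Second, $X_m\le m$ gives $mu_m/(X_m+1)\ge u_m/2$. Summing~\eqref{eq:rec} over $1\le m\le M$, we get $\frac12\sum_{m=1}^M\EE[u_m]\le g_M+O(M/n)$, which proves the first claim.
\end{proof}

It remains to bring in the constants $d_k$. We do this at the level $m_1:=\lfloor n/\log n\rfloor$, which is low enough for Lemma~\ref{lem:key} and is reached early enough for Lemma~\ref{lem:lln}.

\begin{lemma}\label{lem:match}
Let $\theta:=\tau_{m_1}/n$. As $n\to\infty$,
\[
\EE\Big|a\theta-\log\frac{dn}{m_1}\Big|\to0
\qquad\text{and}\qquad
\frac{\EE[X_{k,m_1}]}{m_1}\to\frac{d_k}d\quad(k\in\slow).
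\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that the conclusion of Lemma~\ref{lem:lln} holds, that $\theta\le\sqrt{\log n}$, and that $F_{m_1}\le m_1(\log n)^{-\delta/2}$. By Lemmas~\ref{lem:lln}, \ref{lem:time} and~\ref{lem:key} and Markov's inequality, $\mathcal E$ fails with probability $O((\log n)^{-\delta/2})$.

The following estimates hold uniformly on $\mathcal E$. We have $e^{-\ell\theta}\le z_1(\theta)\le(m_1+n^{2/3})/n$, so $\theta\to\infty$. By the definition of $d_k$, for $k\in\slow$,
\[
X_{k,m_1}=\frac nkz_k(\theta)+O(n^{2/3})=(d_k+o(1))\,ne^{-a\theta}+o(m_1).
\]
The left hand sides add up to $m_1-F_{m_1}=(1-o(1))m_1$, so $ne^{-a\theta}=(1+o(1))m_1/d$. Thus $a\theta=\log(dn/m_1)+o(1)$ and $X_{k,m_1}/m_1=d_k/d+o(1)$ on $\mathcal E$.

The complement of $\mathcal E$ contributes $o(1)$ to both expectations. For the second this holds because $X_{k,m_1}\le m_1$. For the first, Lemma~\ref{lem:time} shows that $a\theta-\log(dn/m_1)$ has second moment $O((\log\log n)^2)$. By the Cauchy-Schwarz inequality the contribution is $O((\log n)^{-\delta/4}\log\log n)$.
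\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limits $d_k$ exist and are positive by Lemma~\ref{lem:limits}.

\medskip
\noindent\emph{Proof of (a).} Let $M:=\lfloor n^{\delta/4}\rfloor$. By Lemmas~\ref{lem:step}(a) and~\ref{lem:key},
\[
\Pr[F_m\ge1\text{ for some }m\le M]\le\frac{M^2}\delta\sum_{m=1}^M\EE[u_m]=O(M^3n^{-\delta})=O(n^{-\delta/4}).
\]
As $\log M\to\infty$, Lemma~\ref{lem:time} shows that $\tau_M\le(n\log n+cn)/a$ with probability $1-O(n^{-\delta/4})$. So with the required probability, every graph in question is at a level $m\le M$ with $F_m=0$.

\medskip
\noindent\emph{Proof of (b) and (c).} Take the exponential variables $\xi_m$ to be independent of $\Pi$, and let $\lambda_m:=-\log(1-p_m)$. Given $\Pi$, the variables $\lceil\xi_m/\lambda_m\rceil$ are independent and geometric with success probabilities $p_m$. We may therefore assume that $W_m=\lceil\xi_m/\lambda_m\rceil$. From $1/p_m-1\le1/\lambda_m\le1/p_m$ we get $|W_m-\xi_m/p_m|\le1+\xi_m$. Hence, for $1\le m\le m_0$,
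\[
\EE\Big|\frac{aW_m}n-\frac{\xi_m}m\Big|\le\EE\Big|h_m-\frac1m\Big|+\frac{2a}n\le\EE[u_m]+\frac{A+2a}n .
\]
By Lemma~\ref{lem:key}, the sum of these errors over $m\le m_1$ is $o(1)$. Since $\Tcon=n\theta+\sum_{m=1}^{m_1}W_m$, Lemma~\ref{lem:match} now gives
\[
\EE\Big|\frac{a\Tcon}n-\log n-\log d-\Gamma_{m_1}\Big|\to0 .
\]
Both (b) and (c) follow from this and~\eqref{eq:gumbel}.

\medskip
\noindent\emph{Proof of (d).} For $k\in[K]$ we have $T_k=\Tcon$ exactly if there is a $k$-component at level~$1$. At most one of the two components at that level is small. So these events are disjoint, and $\Pr[T_k=\Tcon]=\EE[X_{k,1}]$.

Let $k\in\slow$ and $2\le m\le m_1$. A merge lowers the number of $k$-components by one if it joins one of them to an $\omega$-component. Otherwise it changes this number only if it joins two small components, and then by at most $2$. By Lemma~\ref{lem:step}(b),
\[
\EE[X_{k,m-1}\mid\Pi_m]=(1-h_m)X_{k,m}+O(m/n)=\Big(\frac{m-1}m+u_m\Big)X_{k,m}+O(m/n).
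\]
We divide by $m-1$, use $X_{k,m}\le m$ and take expectations to get
\[
\frac{\EE[X_{k,m-1}]}{m-1}=\frac{\EE[X_{k,m}]}m+O\big(\EE[u_m]+1/n\big).
\]
Summing over $2\le m\le m_1$ and applying Lemmas~\ref{lem:key} and~\ref{lem:match} gives $\EE[X_{k,1}]\to d_k/d$. These limits add up to $1$, so $\Pr[T_k=\Tcon]\to0$ for $k\in\fast$.
\end{proof}

\section{Examples}\label{sec:examples}

We close by evaluating the constants for two rules with $K=1$. Both have $a=2$ and $\slow=\{1\}$, so by Theorem~\ref{thm:main}(d) the last merge absorbs an isolated vertex with probability tending to $1$. We write $z=z_1$.

\subsection{The Erd\H{o}s-R\'enyi Process}

For $\ell=2$ the system~\eqref{eq:ode} is $z'=-2z$, so $d=1$. This gives the classical limit law, and $\EE[\Tcon]=(n\log n+\gamma n)/2+o(n)$.

\subsection{The Bohman-Frieze Process}

Here $\ell=4$, and the first pair is selected exactly if both of its vertices are isolated. Thus $z'=-2z^2-2z(1-z^2)=-2z(1+z-z^2)$. Substituting $x=z(t)$ and then using the symmetry $x\mapsto1-x$, we find
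\[
\log d=\int_0^\infty\Big(2+\frac{z'}z\Big)dt=-\int_0^1\frac{1-x}{1+x-x^2}\,dx=-\frac12\int_0^1\frac{dx}{1+x-x^2}=-\frac{2\log\varphi}{\sqrt5},
\]
where $\varphi=(1+\sqrt5)/2$. So $d=\varphi^{-2/\sqrt5}$, which is the value computed in~\cite{ELMPS}.

\end{document}
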